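\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bb}{\overline{\widetilde b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Completeness of algebro-geometric solutions to the discrete Chen-Lee-Liu system}
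\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebro-geometric solutions of the discrete Chen-Lee-Liu (CLL) system are shown to be complete on finite domains. On an $M_1\times M_2$ box, a solution is given exactly by the Riemann theta functions of a smooth hyperelliptic curve if and only if it satisfies two explicit non-vanishing conditions. With $N=M_1+M_2$, genus $N+1$ always suffices and is sometimes necessary, while the least genus of a generic solution is $\lceil(2N-1)/3\rceil$. The theta formulae are extended to the whole lattice, and they solve the generic periodic initial value problem. The reduction to the discrete Burgers equation is impossible on the whole lattice, and on a box it generically requires genus exactly $N$. Real nonsingular solutions of every genus are also given.
\end{abstract}

\section{Introduction}\label{sec-1}

Finite-gap integration, founded by Novikov, Dubrovin, Its, Matveev and Krichever \cite{Novikov,Dubrovin,IM,Krichever}, expresses solutions of integrable equations through theta functions of algebraic curves. For differential equations these solutions are special, but they can approximate general ones. Finite-gap potentials are dense among periodic potentials \cite{MO}, and jet-density of finite-gap solutions has recently been established for a class of partial differential equations \cite{QS}. In the differential-difference case, the algebro-geometric initial value problem of the Ablowitz-Ladik hierarchy is solved in \cite{GHMT}. For fully discrete equations, theta function solutions have been obtained from Baker-Akhiezer functions \cite{BP,KWZ}, from periodic reductions on staircases \cite{PNC,NE}, and from integrable symplectic maps \cite{CX,XCN,XCZ}.

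This paper is concerned with the discrete Chen-Lee-Liu (CLL) system of Date, Jimbo and Miwa \cite{DJM}, which we write as
\begin{subequations}\label{CLL}
\begin{align}
&\Xi_1\doteq(\kappa_2+a\bb)(\ol a-a)-(\kappa_1+a\bb)(\wt a-a)=0,\\
&\Xi_2\doteq(\kappa_1+a\bb)(\ol b-\bb)-(\kappa_2+a\bb)(\wt b-\bb)=0.
\end{align}
\end{subequations}
The fields $a,b$ are complex functions of $m=(m_1,m_2)\in\Z^2$. The shifts are $\wt a=a(m+e_1)$ and $\ol a=a(m+e_2)$, where $e_1,e_2$ are the unit vectors. The lattice parameters $\kappa_k=\beta_k^2$ are distinct and non-zero. With spectral parameter $\zeta$, the Lax pair is $\Phi(m+e_k)=U_k(m)\Phi(m)$, $k=1,2$, where
\begin{equation}\label{U}
U_k(m)=\begin{pmatrix}\Upsilon_k-\zeta&a(m)\\ \zeta\, b(m+e_k)&\kappa_k\end{pmatrix},\quad
\Upsilon_k=\kappa_k+a(m)b(m+e_k),\quad \det U_k=\Upsilon_k(\kappa_k-\zeta).
\end{equation}

Xu, Yi, Li and Zhang \cite{XYLZ} used a symplectic map to construct theta function solutions of \eqref{CLL} on the quadrant $m_1,m_2\ge0$. They left four problems open: to understand the solutions of high genus, to extend the solutions to $\Z^2$, to decide whether they reduce to solutions of the discrete Burgers equation, and to discretize the Novikov-Matveev procedure. Their method has since been applied to the discrete Kaup-Newell system, with illustrations in genus one and two \cite{XLZ}. These works construct particular solutions. We determine which solutions are obtained, and what genus a given solution requires.

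By a \emph{box} we mean a product of two intervals of integers, finite or infinite, each with at least two points. A solution on a box satisfies \eqref{CLL} on all its elementary squares. We call the solution \emph{nondegenerate} if
\begin{equation}\label{ND}
\kappa_k+a(m)b(m+e_k)\neq0,\qquad \kappa_k+a(m)b(m+2e_k)\neq0,\qquad k=1,2,
\end{equation}
whenever the points involved lie in the box. Our main result, Theorem \ref{T-main}, concerns the box $[0,M_1]\times[0,M_2]$ and smooth curves that are unbranched over $\kappa_1,\kappa_2$. With $N=M_1+M_2$, it says the following.
\begin{itemize}
\item The theta function solutions on the box are \emph{exactly} the nondegenerate solutions.
\item Genus $N+1$ suffices for all of them, and no smaller genus does.
\item A generic solution has least genus $\lceil(2N-1)/3\rceil$.
\end{itemize}
Thus the formula of \cite{XYLZ} represents the general solution on any finite box, with no approximation and no periodicity assumption. We know of no earlier result of this kind for a lattice equation. The other three problems are treated in Proposition \ref{P-direct}, Corollary \ref{C-Burgers} and Theorem \ref{T-per}.

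Several of our tools are classical. We use the correspondence between polynomial matrices and line bundles \cite{vMM,Mumford,Beauville}, the description of Darboux transformations as shifts on a Jacobian (see \cite{KV}), Krichever's uniqueness argument \cite{Krichever}, and the staircase monodromy matrix \cite{PNC}. The linear problem in Lemma \ref{L-linear} is a multipoint relative of Shafer's quadratic approximation \cite{Shafer}. The main new steps are Proposition \ref{P-exist} and Lemmas \ref{L-square} and \ref{L-const}.

We proceed as follows. Section \ref{sec-2} attaches Lax matrices with a smooth spectral curve to an arbitrary nondegenerate solution. Section \ref{sec-3} shows that having such matrices is equivalent to being given by theta functions. Section \ref{sec-4} contains the main theorem and its consequences, and Section \ref{sec-5} lists what remains open. Real solutions are treated in the Appendix.

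\section{Construction of the Lax matrices}\label{sec-2}

After a translation, a finite box will always be $\Pi=[0,M_1]\times[0,M_2]$. We put
\[
M=(M_1,M_2),\qquad N=M_1+M_2,\qquad P(\zeta)=(\kappa_1-\zeta)^{M_1}(\kappa_2-\zeta)^{M_2},
\]
and call $N$ the size of $\Pi$. Let $\mathcal S$ be the path from $0$ to $M$ along the bottom and right sides. It has $N+1$ vertices.

\begin{lemma}\label{L-data}
The system \eqref{CLL} is equivalent to $\wt U_2U_1=\ol U_1U_2$. Restriction to $\mathcal S$ identifies the nondegenerate solutions on $\Pi$ with a non-empty Zariski open set $X\subset\C^{2N+2}$.
\end{lemma}

\begin{proof}
The off-diagonal entries of $\wt U_2U_1-\ol U_1U_2$ are $-\Xi_1$ and $-\zeta\Xi_2$, the $(2,2)$ entry is zero, and the $(1,1)$ entry is
\begin{equation}\label{e11}
\zeta\big[(\wt a-a)(\wt b-\bb)-(\ol a-a)(\ol b-\bb)\big]+\Upsilon_1\wt\Upsilon_2-\Upsilon_2\ol\Upsilon_1 .
\end{equation}
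Put $s_k=\kappa_k+a\bb$. Since $s_1,s_2$ are not both zero, \eqref{CLL} means that for some $x,y$
\[
\wt a-a=s_2x,\quad \ol a-a=s_1x,\quad \wt b-\bb=s_1y,\quad \ol b-\bb=s_2y.
\]
Then $\Upsilon_k=s_k(1+ay)$, $\ol\Upsilon_1=s_1(1+x\bb)$ and $\wt\Upsilon_2=s_2(1+x\bb)$, so \eqref{e11} vanishes. For a nondegenerate solution these relations also give $s_1s_2\ne0$, and \eqref{CLL} becomes
\begin{equation}\label{flip}
\ol a=a+\frac{s_1}{s_2}(\wt a-a),\qquad \ol b=\bb+\frac{s_2}{s_1}(\wt b-\bb).
\end{equation}
Starting from $\mathcal S$, this fills $\Pi$, with each square used once. The requirements $s_1s_2\neq0$ and \eqref{ND} are Zariski open, and they hold for zero data.
\end{proof}

For $m\le m'$ let $T(m',m)$ be the product of the matrices $U_k$ along an increasing path from $m$ to $m'$. By Lemma \ref{L-data} it does not depend on the path. We write $T=T(M,0)$. For a nondegenerate solution, $\det T=\Upsilon_*P(\zeta)$ with a constant $\Upsilon_*\neq0$, and $T$ is invertible and upper triangular at $\zeta=0$. Moreover,
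\begin{equation}\label{Tne0}
T(m',m)\neq0\quad\text{at }\zeta=\kappa_1,\kappa_2 .
\end{equation}
To see this, note that
\begin{equation}\label{rank1}
U_k(m)\big|_{\zeta=\kappa_k}=\binom{a(m)}{\kappa_k}\big(b(m+e_k),\,1\big).
\end{equation}
A product of consecutive factors of this kind is non-zero by the second condition in \eqref{ND}. On a path with at most one corner, the remaining factors are invertible at $\kappa_k$.

Next, for $g\ge1$ let $\fL_g$ be the $(3g+4)$-dimensional space of polynomial matrices
\begin{equation}\label{L}
L=\begin{pmatrix}G&-2F\\-2\zeta H&-G\end{pmatrix},\quad
G=G_0\zeta^{g+1}+\cdots,\quad F=F_0\zeta^g+\cdots,\quad H=H_0\zeta^g+\cdots,
\end{equation}
where the dots denote lower powers. Consider a solution on a box with all $\Upsilon_k\neq0$. A \emph{Lax family of order $g$} is a function $L(m)\in\fL_g$ such that, on all edges and at all points of the box,
\begin{equation}\label{fam}
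L(m+e_k)U_k(m)=U_k(m)L(m),\qquad F_0=aG_0,\qquad H_0=bG_0 .
\end{equation}
These families form a vector space $V_g$. The polynomial $R=-\det L=G^2+4\zeta FH$ does not depend on $m$. We call the family \emph{admissible} if $G_0=1$, all roots of $R$ are simple, and $R(\kappa_1)R(\kappa_2)\neq0$.

\begin{lemma}\label{L-step}
Write $U,\kappa,\Upsilon,a,\breve b$ for $U_k(m),\kappa_k,\Upsilon_k,a(m),b(m+e_k)$, and let $L\in\fL_g$. The matrix $\breve L=ULU^{-1}$ is polynomial if and only if
\[
J\doteq\breve b^2F(\kappa)+\breve bG(\kappa)-\kappa H(\kappa)=0 .
\]
In that case $\breve L\in\fL_g$ if and only if $F_0=aG_0$, and then $\breve G_0=G_0$ and $\breve H_0=\breve bG_0$.
\end{lemma}

\begin{proof}
Multiplying out gives
\begin{subequations}\label{step}
\begin{align}
\Upsilon(\kappa-\zeta)\breve F&=(\Upsilon-\zeta)^2F+a(\Upsilon-\zeta)G-a^2\zeta H,\\
\Upsilon(\kappa-\zeta)\breve G&=2\breve b\zeta(\Upsilon-\zeta)F+[\kappa(\Upsilon-\zeta)+a\breve b\zeta]G-2a\kappa\zeta H,\\
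\Upsilon(\kappa-\zeta)\breve H&=-\breve b^2\zeta F-\kappa\breve bG+\kappa^2H.
\end{align}
\end{subequations}
At $\zeta=\kappa$ the right-hand sides equal $a^2J$, $2a\kappa J$ and $-\kappa J$. The only term that can violate the degree bounds is $(F_0-aG_0)\zeta^{g+2}$ in the first line. The leading terms of the other two lines give $\breve G_0$ and $\breve H_0$.
\end{proof}

\begin{lemma}\label{L-linear}
On a finite box, $L\mapsto L(0)$ identifies $V_g$ with the subspace of $\fL_g$ defined by $2N+2$ linear equations whose coefficients are regular functions on $X$.
\end{lemma}

\begin{proof}
Necessarily $L(m)=T(m,0)L(0)T(m,0)^{-1}$. Transport an arbitrary element of $\fL_g$ along $\mathcal S$ by \eqref{step}, discarding at each step the remainders of the divisions and the $\zeta^{g+1}$ term of $\breve F$. These operations are linear, with coefficients regular on $X$. Impose $H_0=bG_0$ at $0$, $F_0=aG_0$ at the $N+1$ vertices, and $J=0$ on the $N$ edges. By Lemma \ref{L-step}, these $2N+2$ equations hold exactly when nothing is discarded and \eqref{fam} holds along $\mathcal S$.

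Suppose now that $L$ has the required form at $m$, $m+e_1$ and $m+e_1+e_2$. In
\[
L(m+e_2)=U_2L(m)U_2^{-1}=\ol U_1^{\,-1}L(m+e_1+e_2)\ol U_1
\]
the first expression can have a finite pole only at $\kappa_2$, and the second only at $\kappa_1$. So the matrix is polynomial. Lemma \ref{L-step}, applied to the two edges of the square at $m+e_2$, shows that it lies in $\fL_g$ and has $H_0=bG_0$ and $F_0=aG_0$. Repeating this step covers $\Pi$.
\end{proof}

For an admissible family, the kernel of $U_k(m)$ at $\zeta=\kappa_k$ is an eigenline of $L(m)$. Denote its eigenvalue by $\xi_k(m)$, so that $\xi_k(m)^2=R(\kappa_k)\ne0$.

\begin{lemma}\label{L-sheet}
A solution with an admissible Lax family is nondegenerate if and only if $\xi_1$ and $\xi_2$ do not depend on $m$.
\end{lemma}

\begin{proof}
Set $\zeta=\kappa_k$. For $l\neq k$, the invertible matrix $U_l(m)$ maps $\ker U_k(m)$ to $\ker U_k(m+e_l)$ and intertwines the Lax matrices. Hence $\xi_k(m+e_l)=\xi_k(m)$.

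By \eqref{rank1}, the image of $U_k(m)$ is spanned by $(a(m),\kappa_k)^T$. It is the eigenline of $L(m+e_k)$ with eigenvalue $-\xi_k(m)$. The kernel of $U_k(m+e_k)$ is spanned by $(1,-b(m+2e_k))^T$. So $\xi_k(m+e_k)=\xi_k(m)$ exactly when these two vectors are independent, which is the second condition in \eqref{ND}.
\end{proof}

We can now show that admissible families exist without any genericity assumption on the solution.

\begin{proposition}\label{P-exist}
Every nondegenerate solution on a finite box has an admissible Lax family of each order $g\ge N+1$. If $a(M)b(0)\neq0$, it also has one of order $N$.
\end{proposition}

\begin{proof}
First we construct a supply of Lax families. Say that a polynomial matrix has type $(d;\alpha,\delta)$ if it has the form
\[
\ell\begin{pmatrix}\zeta^d+\cdots&-\alpha\zeta^{d-1}+\cdots\\ \zeta(-\delta\zeta^{d-1}+\cdots)&O(\zeta^{d-1})\end{pmatrix},\qquad \ell\neq0 .
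\]
If $Y$ and $Y'$ have types $(d;\alpha,\delta)$ and $(d';\alpha',\delta')$, then $YY'$ has type $(d+d';\alpha',\delta)$, and the constants $\ell$ multiply. The matrix $U_k(m)$ has type $(1;a(m),b(m+e_k))$ with $\ell=-1$.

Put $d=g+1-N$, and let $\mathcal C$ be the linear span of
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad \begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
\zeta^{d-1}\begin{pmatrix}-\zeta&a(M)\\ \zeta b(0)&0\end{pmatrix}
\quad\text{and, if } d\ge2,\quad
\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\begin{pmatrix}0&0\\ \zeta&0\end{pmatrix}.
\]
A generic $C\in\mathcal C$ has type $(d;a(M),b(0))$. Then $Y(m)=T(m,0)\,C\,T(M,m)$ has type $(g+1;a(m),b(m))$ and satisfies $Y(m+e_k)U_k=U_kY(m)$. Therefore
\begin{equation}\label{LY}
L(m)=\ell^{-1}\big(2Y(m)-(\tr Y(m))I\big)
\end{equation}
is a Lax family with $G_0=1$ and $\ell^2R=(\tr CT)^2-4\det CT$.

Second, consider the linear system of curves
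\[
\Gamma_C=\{(\zeta,[\chi])\in\C\times\mathbb P^1:\ \det(\chi,CT\chi)=0\},\qquad C\in\mathcal C .
\]
The generators of $\mathcal C$ show that
\begin{equation}\label{span}
\{C(\zeta)\psi:\ C\in\mathcal C\}=\C^2\qquad\text{if }\psi\neq0\text{ and }(\zeta,\psi_2)\neq(0,0).
\end{equation}
Indeed, the first two generators suffice if $\psi_1\psi_2\neq0$. Otherwise we add the last two when $d\geq2$, or the third when $d=1$ and $a(M)b(0)\neq0$.

By \eqref{span} and \eqref{Tne0}, the system has just three base points, namely $(\kappa_k,\ker T(\kappa_k))$ for $k=1,2$, and $(0,[1:0])$. At one of the first two, take $\chi'$ with $\det(\chi,\chi')=1$. The derivative of the defining equation in the direction $\chi'$ is
\[
\det(\chi,CT\chi')=(\tr CT)(\kappa_k).
\]
Since $T\chi'\ne0$, this is non-zero for generic $C$ by \eqref{span}. Thus $\Gamma_C$ is smooth there, and $R(\kappa_k)\neq0$. At the third base point, the first generator gives the equation $\chi_2(T\chi)_1=0$, which is smooth because $T^{11}(0)\neq0$. By Bertini's theorem \cite{GH}, a generic member of a linear system is smooth away from the base points. Hence a generic $\Gamma_C$ is smooth everywhere.

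Finally, $\ell^2R$ is the discriminant of the quadratic form $\det(\chi,CT\chi)$. Suppose that $\zeta_0$ is a multiple root of $R$. If the form vanishes identically at $\zeta_0$, then $\Gamma_C$ contains the fibre over $\zeta_0$ and is singular where the rest of the curve meets it. Otherwise, completing the square brings $\Gamma_C$ locally to the form $w^2=R(\zeta)$, which is singular. So $R$ has simple roots for generic $C$.
\end{proof}

\section{Evolution of the discrete potentials on the whole lattice}\label{sec-3}

Let $R$ be any monic polynomial of degree $2g+2$, $g\ge1$, with simple roots and $R(\kappa_1)R(\kappa_2)\neq0$. The compact curve $\cR:\xi^2=R(\zeta)$ has genus $g$ and two points $\infty_\pm$, at which $\xi\sim\pm\zeta^{g+1}$. Choose points $\fo,\fp_1,\fp_2$ over $\zeta=0,\kappa_1,\kappa_2$. We fix a lift of each of these five marked points to the universal cover, and evaluate multivalued functions at these lifts.

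Fix a canonical homology basis $\mathsf a_j,\mathsf b_j$. Let $\vec\omega$ be the normalized holomorphic differentials, $\theta$ the Riemann theta function, and $\cA(\fp)=\int_{\infty_+}^{\fp}\vec\omega$. For a marked point $\fq\ne\infty_+$, let $\omega[\fq,\infty_+]$ be the differential with simple poles of residues $1$ at $\fq$ and $-1$ at $\infty_+$, and with zero $\mathsf a$-periods. Put
\[
E_\fq(\fp)=\exp\int^{\fp}\omega[\fq,\infty_+],\qquad\text{normalized by } E_\fq\sim-\zeta\ \text{ at }\infty_+ .
\]
We use the following classical facts \cite{Fay,GH,Mumford}.
\begin{itemize}
\item[(F1)] The automorphy factors of $\theta(\cA(\fp)+Z)$, $Z\in\C^g$, define a line bundle $\cF_Z$ of degree $g$. The map $Z\mapsto\cF_Z$ identifies the Jacobian $J(\cR)$ with $\mathrm{Pic}^g(\cR)$.
\item[(F2)] $\theta(\cA(\fq)+Z)\neq0$ if and only if $H^0(\cF_Z(-\fq))=0$.
\item[(F3)] Multiplication by $E_\fq$ identifies $\cF_{Z+\cA(\fq)}$ with $\cF_Z(\infty_+-\fq)$.
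\end{itemize}

For $Z\in\C^g$ and $m\in\Z^2$ set
\begin{gather*}
u=\cA(\infty_-),\qquad v=\cA(\fo),\qquad Z_m=Z+m_1\cA(\fp_1)+m_2\cA(\fp_2),\\
\rho_k=\frac{E_{\fp_k}(\infty_-)}{E_{\fp_k}(\fo)},\qquad \rho^m=\rho_1^{m_1}\rho_2^{m_2},\qquad
\gamma=\lim_{\fp\to\infty_-}\frac{\zeta E_{\infty_-}(\fp)}{E_\fo(\fp)} .
\end{gather*}
With a constant $c\neq0$, define
\begin{equation}\label{theta}
a(m)=c\,\gamma\,\rho^{m}\,\frac{\theta(Z_m+2u)}{\theta(Z_m+u+v)},\qquad
b(m)=-\frac{1}{c\,\rho^{m}}\,\frac{\theta(Z_m+v)}{\theta(Z_m+u)} .
\end{equation}
A point $m$ is \emph{regular} if both denominators are non-zero. A pair $(a,b)$ on a box is \emph{algebro-geometric of genus $g$} if it is given by \eqref{theta} and all points of the box are regular.

For $m_1,m_2\ge0$, \eqref{theta} is the formula of \cite[Theorem 4.1]{XYLZ}, with $\fo=\fo_+$ and $Z+v=-\vec\phi(0,0)-\vec K$ in their notation. The dipole differentials there must be understood as normalized. Formula \eqref{theta} also evaluates the product $a(0)b(0)$.

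By (F2) and (F3), the line bundle
\[
\cE(m)=\cF_Z\big((m_1+m_2+1)\infty_+-m_1\fp_1-m_2\fp_2\big)\cong\cF_{Z_m}(\infty_+)
\]
has degree $g+1$, and $m$ is regular if and only if
\begin{equation}\label{reg}
H^0\big(\cE(m)(-\infty_+-\infty_-)\big)=H^0\big(\cE(m)(-\fo-\infty_-)\big)=0 .
\end{equation}
At a regular point we introduce the Baker-Akhiezer vector $\Phi(m)=(\phi_1,\phi_2)^T$ by
\begin{equation}\label{BA}
\Phi(m)=\frac{E_{\fp_1}^{m_1}E_{\fp_2}^{m_2}}{\theta(Z_m+u)}
\begin{pmatrix}E_{\infty_-}\,\theta(\cA(\fp)+Z_m+u)\\ (c\rho^{m})^{-1}E_\fo\,\theta(\cA(\fp)+Z_m+v)\end{pmatrix}.
\end{equation}
Its components are holomorphic sections of $\cE(m)$. As such, $\phi_1$ is non-zero at $\infty_+$ and $\fo$, and $\phi_2$ is non-zero at $\infty_-$. From \eqref{theta} and \eqref{BA} we read off
\begin{equation}\label{as1}
\frac{\phi_2}{\phi_1}(\infty_+)=-b,\qquad \frac{\zeta\phi_1}{\phi_2}(\infty_-)=a,\qquad \frac{\phi_2}{\phi_1}(\fo)=0 .
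\end{equation}
If $m+e_k$ is also regular and $\breve\Phi=\Phi(m+e_k)$, then
\begin{equation}\label{as2}
\frac{\breve\phi_1}{\zeta\phi_1}(\infty_+)=-1,\qquad
\frac{\breve\phi_1}{\phi_1}(\fo)=\frac{\breve\phi_2}{\phi_2}(\infty_-)=y,
\end{equation}
where
\[
y=E_{\fp_k}(\fo)\,\frac{\theta(Z_{m+e_k}+u+v)\,\theta(Z_m+u)}{\theta(Z_m+u+v)\,\theta(Z_{m+e_k}+u)}\neq0 .
\]

\begin{lemma}\label{L-basis}
Let $m$ be regular and $d\ge0$. Every section of $\cE(m)(d\infty_++d\infty_-)$ can be written uniquely as $r_1(\zeta)\phi_1+r_2(\zeta)\phi_2$, with polynomials $r_1,r_2$ of degree at most $d$. The sections $\phi_1,\phi_2$ have no common zero.
\end{lemma}

\begin{proof}
The values of $\Phi$ at $\infty_+$ and $\infty_-$ are proportional to $(1,-b)^T$ and $(0,1)^T$, which are independent. So there is exactly one combination $\zeta^d(c_1\phi_1+c_2\phi_2)$ whose subtraction lowers $d$ by one. After $d+1$ steps the remainder is zero by \eqref{reg}. For large $d$ the bundle has no base points, which gives the last claim.
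\end{proof}

\begin{proposition}\label{P-direct}
On any box of regular points, \eqref{theta} is a nondegenerate solution of \eqref{CLL}, and it has an admissible Lax family with polynomial $R$. In particular, it is a solution on all of $\Z^2$ for every $Z$ outside countably many translates of the theta divisor.
\end{proposition}

\begin{proof}
The components of $\breve\Phi$ are sections of $\cE(m)(\infty_+-\fp_k)$. By Lemma \ref{L-basis}, $\breve\Phi=(\zeta W_1+W_0)\Phi$ with constant matrices $W_0,W_1$, which we determine from \eqref{as1} and \eqref{as2}. There is no pole at $\infty_-$, so the second column of $W_1$ is zero. The pole at $\infty_+$ shows that its first column is $(-1,\breve b)^T$. The values at $\fo$ and $\infty_-$ show that the columns of $W_0$ are $(y,0)^T$ and $(a,y-a\breve b)^T$.

The determinant of $\zeta W_1+W_0$ is then $y(y-a\breve b-\zeta)$. At $\fp_k$ this matrix annihilates the non-zero vector $\Phi$, so $y-a\breve b=\kappa_k$. Thus $\breve\Phi=U_k\Phi$ and $\Upsilon_k=y\neq0$. It follows that $(\wt U_2U_1-\ol U_1U_2)\Phi=0$. By the uniqueness in Lemma \ref{L-basis} the matrix vanishes, and \eqref{CLL} holds.

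Lemma \ref{L-basis} also gives $\xi\Phi=L\Phi$ with a polynomial matrix $L(m)$ of degree at most $g+1$, and uniqueness gives $L(m+e_k)U_k=U_kL(m)$. Since $\det(\xi I-L)=0$ and $\xi$ is not a rational function of $\zeta$, we have $\tr L=0$ and $\det L=-R$. By \eqref{as1}, the $(2,1)$ entry vanishes at $\zeta=0$, and the coefficient of $\zeta^{g+1}$ in $L$ is $\left(\begin{smallmatrix}1&0\\-2b&-1\end{smallmatrix}\right)$. So $L\in\fL_g$, $G_0=1$ and $H_0=b$. The first row of $L\Phi=\xi\Phi$ reads
\begin{equation}\label{ratio}
\frac{\phi_1}{\phi_2}=\frac{2F}{G-\xi},
\end{equation}
and at $\infty_-$ this gives $F_0=a$. The family is therefore admissible. Finally, $\xi_k(m)=\xi(\fp_k)$, so the solution is nondegenerate by Lemma \ref{L-sheet}.
\end{proof}

For the converse we use the spectral correspondence in the following form \cite[\S1]{Beauville}.
\begin{itemize}
\item[(F4)] Let $L$ be a $2\times2$ polynomial matrix of degree at most $g+1$ with characteristic polynomial $\xi^2-R$, where $R$ is as above. Its eigenspaces are one-dimensional and form a line bundle on $\cR$. The dual bundle $\cG$ has degree $g+1$, and $H^0(\cG(-\infty_+-\infty_-))=0$. The coordinate functions $\varphi_1,\varphi_2$ form a basis of $H^0(\cG)$.
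\end{itemize}

\begin{proposition}\label{P-converse}
A nondegenerate solution on a finite or infinite box that has an admissible Lax family of order $g$ is algebro-geometric of genus $g$, with curve $\xi^2=-\det L$.
\end{proposition}

\begin{proof}
Since $U_k$ is invertible and triangular at $\zeta=0$, the point $\fo=(0,G|_{\zeta=0})$ does not depend on $m$. By Lemma \ref{L-sheet}, neither do the points $\fp_k=(\kappa_k,\xi_k)$. Let $\cG(m)$ and $\varphi=(\varphi_1,\varphi_2)^T$ be attached to $L(m)$ by (F4). By \eqref{L} and \eqref{fam}, the equation $L\varphi=\xi\varphi$ shows that $\varphi$ satisfies \eqref{as1}. In particular, no non-zero combination of $\varphi_1,\varphi_2$ vanishes at both $\fo$ and $\infty_-$. So $\cG(m)$ has both vanishing properties in \eqref{reg}.

The vector $\psi=U_k\varphi$ is an eigenvector of $L(m+e_k)$. It has a simple pole at $\infty_+$, and
\begin{equation}\label{psi}
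\frac{\psi}{\varphi_1}(\fo)=(\Upsilon_k,0)^T,\qquad \frac{\psi}{\varphi_2}(\infty_-)=(0,\Upsilon_k)^T .
\end{equation}
At finite points it vanishes only at $\fp_k$. This zero is simple, because $(\operatorname{adj}U_k)\psi=\Upsilon_k(\kappa_k-\zeta)\varphi$ and $\fp_k$ is not a branch point. Hence $\cG(m+e_k)\cong\cG(m)(\infty_+-\fp_k)$. Choose $Z$ so that $\cG(m)\cong\cE(m)$ at one point of the box. Then this holds at all its points, and all of them are regular.

By Lemma \ref{L-basis}, a section of $\cE(m)$ that vanishes at $\infty_-$ is a multiple of $\phi_1$, and one that vanishes at $\fo$ is a multiple of $\phi_2$. So there is exactly one value $c=c(m)$ for which $\Phi(m)$ is an eigenvector of $L(m)$. With this value of $c$, \eqref{psi} shows that $U_k\Phi(m)=(\lambda_1\breve\phi_1,\lambda_2\breve\phi_2)^T$ for some constants $\lambda_1,\lambda_2$. Comparison with \eqref{as2} gives $\lambda_1y=\Upsilon_k=\lambda_2y$. Thus $\breve\Phi$ is an eigenvector of $L(m+e_k)$, and $c(m)$ is constant. Both $\varphi$ and $\Phi$ satisfy \eqref{as1}, so the given solution equals \eqref{theta}.
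\end{proof}

The constants can be read from $L(0)$. If $\infty_-+\mathcal D$ is the zero divisor of $2F/(G-\xi)$, then $Z\equiv-u-\cA(\mathcal D)-\vec K$, where $\vec K$ is the vector of Riemann constants. Equation \eqref{ratio} then fixes $c$.

\section{Completeness of the algebro-geometric solutions}\label{sec-4}

\subsection{Two restrictions on Lax families}

In this subsection $(a,b)$ is algebro-geometric of genus $g$ on a finite box, and $L$ and $\Phi$ are as in Proposition \ref{P-direct}. For any Lax family $L'$ of this solution, with entries $F',G',H'$, put
\begin{equation}\label{Q}
Q'_m(\chi)=\tfrac12\det(\chi,L'(m)\chi)=F'\chi_2^2-G'\chi_1\chi_2-\zeta H'\chi_1^2 .
\end{equation}
Since $L'(M)T=TL'(0)$, we have
\begin{equation}\label{QT}
Q'_M(T\chi)=\Upsilon_*P(\zeta)\,Q'_0(\chi).
\end{equation}

\begin{lemma}\label{L-square}
For any $g'\geq1$, the map $L'\mapsto Q'_0(\Phi(0))$ sends $V_{g'}$ linearly into $H^0(\mathcal N)$, where
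\[
\mathcal N=\cE(0)^2\big(g'\infty_++(g'-1-N)\infty_--\fo-M_1\fp_1-M_2\fp_2\big),\qquad \deg\mathcal N=2(g+g'-N).
\]
Every element of its kernel has the form $r(\zeta)L$ with $r$ a polynomial.
\end{lemma}

\begin{proof}
The section $\sigma_m=Q'_m(\Phi(m))$ of $\cE(m)^2$ is holomorphic at finite points and vanishes at $\fo$. By \eqref{as1} and \eqref{Q},
\begin{align*}
\sigma_m/\phi_1^2&=(bG'_0-H'_0)\zeta^{g'+1}+O(\zeta^{g'})&&\text{at }\infty_+,\\
\sigma_m/\phi_2^2&=(F'_0-aG'_0)\zeta^{g'}+O(\zeta^{g'-1})&&\text{at }\infty_-,
\end{align*}
and both displayed coefficients vanish by \eqref{fam}.

By \eqref{QT}, $\sigma_0=\sigma_M/(\Upsilon_*P)$. As a meromorphic section of $\cE(0)^2$, $\sigma_M$ vanishes to order at least $2M_k$ at $\fp_k$ and is $O(\zeta^{g'-1})$ at $\infty_-$. The function $P$ has a zero of order $M_k$ at $\fp_k$ and a pole of order $N$ at $\infty_-$. Hence $\sigma_0\in H^0(\mathcal N)$.

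If $\sigma_0=0$, the traceless matrix $L'(0)$ preserves both eigenlines of $L(0)$, so $L'=rL$ with $r$ rational. The matrix $L(0)$ vanishes at no value of $\zeta$, since $R$ has simple roots. So $r$ is a polynomial.
\end{proof}

\begin{lemma}\label{L-const}
If $a$ or $b$ is constant on the box, then $g\ge N$. If this constant is zero, then $g\ge N+1$.
\end{lemma}

\begin{proof}
Take $L'=L$ and drop the primes. As $R$ is not a square, $Q_m(\chi)$ is a non-zero polynomial for each non-zero polynomial vector $\chi$.

If $a$ is constant, then $\chi=(a,\zeta)^T$ satisfies $U_k\chi=\Upsilon_k\chi$. Here $Q_m(\chi)=\zeta S_m$ with $S_m=\zeta F-aG-a^2H$, and $\deg S_m\le g$ because $F_0=a$. Equation \eqref{QT} becomes $\Upsilon_*S_M=PS_0$, so $g\geq N$.

If $b$ is constant, then $\chi=(1,-b)^T$ satisfies $U_k\chi=(\kappa_k-\zeta)\chi$. Now $S_m=Q_m(\chi)=b^2F+bG-\zeta H$ has degree at most $g$, and $PS_M=\Upsilon_*S_0$. Again $g\ge N$.

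In both cases, $S_m$ is divisible by $\zeta$ when the constant is zero, which raises the bound by one.
\end{proof}

\subsection{Completeness and the least genus}

\begin{theorem}\label{T-main}
Let $\Pi$ be a finite box of size $N$, and put $g_*=\lceil(2N-1)/3\rceil$.
\begin{itemize}
\item[\rm(i)] A solution of \eqref{CLL} on $\Pi$ is algebro-geometric if and only if it is nondegenerate.
\item[\rm(ii)] Every nondegenerate solution is algebro-geometric of each genus $g\ge N+1$, and also of genus $N$ if $a(M)b(0)\neq0$. Neither bound can be lowered.
\item[\rm(iii)] There is a non-empty Zariski open subset of $X$ whose solutions are algebro-geometric of genus $g$ precisely when $g\ge g_*$.
\item[\rm(iv)] If $N\equiv2\pmod 3$, a generic solution has exactly one curve $\xi^2=R(\zeta)$ of genus $g_*$. The coefficients of $R$ are rational functions of the initial data, found by solving the linear system of Lemma \ref{L-linear}.
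\end{itemize}
\end{theorem}

\begin{proof}
Propositions \ref{P-exist}, \ref{P-direct} and \ref{P-converse} give (i) and the existence statements in (ii). By Lemma \ref{L-const}, the zero solution needs genus $N+1$, and a constant solution with $ab\neq0,-\kappa_1,-\kappa_2$ needs genus $N$.

For (iii), let $I_g\subset X\times\fL_g$ be the set of pairs formed by a solution and the value $L(0)$ of one of its admissible families. It is locally closed by Lemma \ref{L-linear}. Its projection $X_g\subset X$ is the set of algebro-geometric solutions of genus $g$, and is constructible by Chevalley's theorem.

We first bound $\dim X_g$. The matrix $L(m)$ and the number $\xi_k$ determine $a(m)=F_0$, $b(m)=H_0$ and the eigenvector $(1,-b(m+e_k))^T$. Hence they determine $U_k(m)$ and $L(m+e_k)$. By Lemma \ref{L-sheet}, at most four solutions share the same $L(0)$. Since $G_0=1$, we get $\dim X_g\le\dim I_g\le3g+3$. For $g<g_*$ this is less than $2N+2$, so $X_g$ lies in a proper subvariety of $X$.

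Now let $g\ge g_*$. Fix any curve of genus $g$ with marked points, and consider the bundle $\mathcal N$ of Lemma \ref{L-square} with $g'=g$. Its degree $4g-2N$ is at least $g-1$, so a generic bundle of this degree has $H^1=0$. The bundle $\mathcal N$ is $\cF_Z^2$ twisted by a fixed divisor. Doubling is surjective on the Jacobian, so $\mathcal N$ runs through all bundles of its degree as $Z$ varies. We may therefore choose $Z$ such that $H^1(\mathcal N)=0$ and all points of $\Pi$ are regular. For the resulting solution $x_0\in X$, the kernel in Lemma \ref{L-square} is $\C L$. The Riemann-Roch theorem gives
\[
\dim V_g\le1+\dim H^0(\mathcal N)=3g-2N+2=\dim\fL_g-(2N+2).
\]
So the $2N+2$ equations of Lemma \ref{L-linear} are independent at $x_0$, and their solution space varies continuously near $x_0$. Every solution near $x_0$ thus has a Lax family with $G_0=1$ close to that of $x_0$, and this family is still admissible. The constructible set $X_g$ has non-empty interior in the usual topology, so it contains a non-empty Zariski open set. Intersecting the open sets obtained for $1\le g\le N$, and using (ii) for larger $g$, proves (iii).

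In case (iv) we have $3g_*+4=2N+3$. The equations are generically independent, so $V_{g_*}$ is generically a line. The normalization $G_0=1$ and Cramer's rule determine $L(0)$, and $R=-\det L(0)$.
\end{proof}

For example, a generic solution on one square determines a unique elliptic curve, and a generic solution with $M=(2,3)$ determines a unique curve of genus three. The extreme case in (ii) is also explicit. Take a monic $G$ of degree $N+2$ that is prime to $\zeta P$, and put
\[
F(m)=(1-\zeta/\kappa_1)^{m_1}(1-\zeta/\kappa_2)^{m_2},\qquad H(m)=tP/F(m).
\]
This is a Lax family for $a=b=0$, and it is admissible for all but finitely many $t$. So the curve $\xi^2=G^2+4t\zeta P$ of genus $N+1$ carries a solution \eqref{theta} that vanishes on the whole box.

\subsection{The Burgers reduction and solutions on $\Z^2$}

For $a\equiv1$ the system \eqref{CLL} becomes the discrete Burgers equation \cite{CZZ,Zhang}
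\begin{equation}\label{Burgers}
(\kappa_1+\bb)(\ol b-\bb)=(\kappa_2+\bb)(\wt b-\bb).
\end{equation}
Lemma \ref{L-const}, applied to boxes of every size, and Theorem \ref{T-main}(ii) give the following answer to the reduction problem of \cite{XYLZ}.

\begin{corollary}\label{C-Burgers}
No algebro-geometric solution on a quadrant or on $\Z^2$ has $a$ or $b$ constant. On a finite box of size $N$, every nondegenerate solution of \eqref{Burgers} is algebro-geometric. Its least genus is $N$ or $N+1$, and equals $N$ if $b(0)\neq0$.
\end{corollary}

The growth of the least genus also decides whether one curve serves for the whole lattice. This resembles the linear complexity test for recurrent sequences \cite{Massey}.

\begin{corollary}\label{C-global}
Let $(a,b)$ be a nondegenerate solution on $\Z^2$. Let $\Pi_2\subset\Pi_3\subset\cdots$ be boxes that exhaust $\Z^2$, with $\Pi_N$ of size $N$, and let $g_N$ be the least genus of the solution on $\Pi_N$.
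\begin{itemize}
\item[\rm(i)] The solution is a pointwise limit of solutions that are algebro-geometric on $\Z^2$.
\item[\rm(ii)] It is itself algebro-geometric on $\Z^2$ if and only if $\limsup g_N/N<1/2$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Represent the solution on $\Pi_N$ by \eqref{theta}. An arbitrarily small change of $Z$ makes every point of $\Z^2$ regular, and we may keep the change of the values on $\Pi_N$ below $1/N$.

(ii) If the solution is algebro-geometric on $\Z^2$, then $g_N$ is bounded. Conversely, the inequality implies $g_N+g_{N+1}<N$ for large $N$. Choose admissible families $L_N$ of order $g_N$ on $\Pi_N$. Apply Lemma \ref{L-square} on $\Pi_N$ with $L=L_N$ and $L'=L_{N+1}$. Since $\deg\mathcal N<0$, we get $L_{N+1}=rL_N$ with a polynomial $r$. Simplicity of the roots of $\det L_{N+1}$ and the normalization force $r=1$. The families therefore join into one admissible family on $\Z^2$, and Proposition \ref{P-converse} applies.
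\end{proof}

\subsection{The periodic initial value problem}

Let $M_1,M_2\ge1$. An increasing path from $0$ to $M$ and its translates by multiples of $M$ form a staircase. Periodic data on it consist of $2N$ numbers. They determine the monodromy matrix $T$ and the polynomials $\Delta=\tr T$ and $R=\Delta^2-4\Upsilon_*P$.

\begin{theorem}\label{T-per}
Every nondegenerate solution on $\Z^2$ of period $M$ for which $R$ has simple roots is given on $\Z^2$ by \eqref{theta}, with the curve $\xi^2=R$ of genus $N-1$ and
\[
\fo=\big(0,(-1)^N(\Upsilon_*-P(0))\big),\qquad \fp_k=\big(\kappa_k,(-1)^{N+1}\Delta(\kappa_k)\big).
\]
All periodic data outside a countable union of proper algebraic subsets of $\C^{2N}$ extend uniquely to such a solution. Every nondegenerate solution of period $M$ is a pointwise limit of these.
\end{theorem}

\begin{proof}
By periodicity, $Y(m)=T(m+M,m)$ has type $(N;a(m),b(m))$ with $\ell=(-1)^N$, and $Y(m+e_k)U_k=U_kY(m)$. So \eqref{LY} is a Lax family of order $N-1$ with polynomial $R$. At $\zeta=\kappa_k$ we have $\Delta T=T^2=T(2M,0)\neq0$ by \eqref{Tne0}, and hence $R(\kappa_k)=\Delta(\kappa_k)^2\ne0$. Proposition \ref{P-converse} now applies. The diagonal of $T$ at $\zeta=0$ gives $\fo$, and the inclusion $\ker U_k(0)\subset\ker T$ at $\zeta=\kappa_k$ gives $\fp_k$.

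Formula \eqref{flip}, and its version with the two directions exchanged, express each value of $a$ and $b$ as a rational function of the data. There are countably many denominators and conditions \eqref{ND}, and none of them vanishes at zero data. So data outside countably many proper algebraic subsets extend uniquely to a nondegenerate solution. It is periodic by uniqueness.

It remains to find data for which $R$ has simple roots. Number the vertices of the staircase modulo $N$. Take $a=1$ at vertex $0$, $b=t$ at vertex $2$, and all other values zero. Then $\det T=P(0)P$ and $\Delta=P+P(0)+\varepsilon\zeta$, where $\varepsilon$ is a fixed non-zero multiple of $t$. The curves $(2\mu-\Delta)^2=R$ form the pencil
\[
(\mu-P(\zeta))(\mu-P(0))=\varepsilon\zeta\mu .
\]
Its base points in $\C^2$ are $(0,P(0))$ and $(\kappa_k,0)$, and $\mathrm d(\zeta\mu)\neq0$ at each of them. By Bertini's theorem a generic member is smooth, so its $R$ has simple roots. The last assertion follows because the allowed data are dense and \eqref{flip} is continuous near a nondegenerate solution.
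\end{proof}

\section{Conclusions}\label{sec-5}

We have shown that \eqref{theta} is the general nondegenerate solution of the discrete CLL system on any finite box. The proof had three steps. First, we closed the transfer matrix with an auxiliary factor and chose this factor to make the spectral curve smooth. Second, we identified the solutions that have such Lax matrices with the theta function solutions. Third, a quadratic form in the Baker-Akhiezer vector reduced the question of the least genus to the Riemann-Roch theorem. The resulting values, $N+1$ in the worst case and $\lceil(2N-1)/3\rceil$ generically, are both exact.

Some questions remain. The theta solution that matches a given solution on a box may have vanishing denominators outside that box. A small change of $Z$ removes them, but we have not shown that this can be done while keeping the match exact. Nor have we characterized the real data that are matched by the nonsingular solutions of the Appendix. Periodic solutions with a singular spectral curve are obtained on $\Z^2$ only as limits. Finally, it is natural to ask for the corresponding least genus for the discrete Kaup-Newell system \cite{XLZ} and for other lattice equations with $2\times2$ Lax pairs.

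\appendix

\section{Real nonsingular solutions of every genus}

Here we give explicit data for which every lattice point is regular. The argument is the standard one for curves with the maximal number of real ovals, cf.\ \cite{Fay,DN}.

Let $R$ have real roots $\zeta_1<\dots<\zeta_{2g+2}$, and let $0,\kappa_1,\kappa_2$ be real and lie outside $[\zeta_1,\zeta_{2g+2}]$. For $1\le j\le g$, let $O_j$ be the real oval over $[\zeta_{2j},\zeta_{2j+1}]$. The marked points are real and lie on none of these ovals. Let $\mathbb T\subset J(\cR)$ be the compact set of those $Z$ for which $\cF_Z\cong\mathcal O(\mathcal D)$, where $\mathcal D$ consists of one point on each $O_j$.

\begin{proposition}
For $Z\in\mathbb T$, formula \eqref{theta} is a solution on all of $\Z^2$, and $|ab|$ lies between two positive constants. If $c$ is chosen to make $a(0)$ real, then $a$ and $b$ are real.
\end{proposition}

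\begin{proof}
Let $\mathcal D'$ be a divisor supported on the marked points. The space of functions $f$ with $(f)+\mathcal D+\mathcal D'\ge0$ is spanned by real functions. The divisor of a non-zero real function has even degree on each oval. So the effective divisor $(f)+\mathcal D+\mathcal D'$ meets every $O_j$.

If $\deg\mathcal D'=-1$, this is impossible. By (F2), $\theta$ therefore has no zero on $\mathbb T$. If $\deg\mathcal D'=0$, such an $f$ exists by the Riemann-Roch theorem. Hence $\mathbb T$ is invariant under translation by $\pm u$, $\pm v$ and $\pm\cA(\fp_k)$. Thus none of the four theta functions in \eqref{theta} vanishes. The product
\[
ab=-\gamma\,\frac{\theta(Z_m+2u)\,\theta(Z_m+v)}{\theta(Z_m+u+v)\,\theta(Z_m+u)}
\]
is a single-valued, continuous and non-vanishing function of $Z_m\in\mathbb T$, which gives the bounds.

The divisors of $\phi_1(m)$ and $\phi_2(m)$ consist of real points. So any ratio of two of these sections is a constant times a real function. By \eqref{as1}, $a(m)b(m)$ is real. By \eqref{as2}, $\breve\phi_1/\phi_1$ is a real function, so $\Upsilon_k$ and $a(m)b(m+e_k)$ are real. Since $a$ and $b$ never vanish, reality of $a(0)$ propagates to the whole lattice.
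\end{proof}

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, Acta Math., 164 (1990) 211-235.

\bibitem{BP} A.I. Bobenko, U. Pinkall, Discrete surfaces with constant negative Gaussian curvature and the Hirota equation, J. Differential Geom., 43 (1996) 527-611.

\bibitem{CX} C.W. Cao, X.X. Xu, A finite genus solution of the H1 model, J. Phys. A: Math. Theor., 45 (2012) 055213.

\bibitem{CZZ} K. Chen, C. Zhang, D.J. Zhang, Squared eigenfunction symmetry of the D$\Delta$mKP hierarchy and its constraint, Stud. Appl. Math., 147 (2021) 752-791.

\bibitem{DJM} E. Date, M. Jimbo, T. Miwa, Method for generating discrete soliton equations: IV, J. Phys. Soc. Japan, 52 (1983) 761-765.

\bibitem{Dubrovin} B.A. Dubrovin, Periodic problems for the Korteweg--de Vries equation in the class of finite band potentials, Funct. Anal. Appl., 9 (1975) 215-223.

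\bibitem{DN} B.A. Dubrovin, S.M. Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation, Math. USSR-Izv., 32 (1989) 269-288.

\bibitem{Fay} J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Mathematics, Vol. 352, Springer, Berlin, 1973.

\bibitem{GHMT} F. Gesztesy, H. Holden, J. Michor, G. Teschl, The algebro-geometric initial value problem for the Ablowitz-Ladik hierarchy, Discrete Contin. Dyn. Syst., 26 (2010) 151-196.

\bibitem{GH} P. Griffiths, J. Harris, Principles of Algebraic Geometry, Wiley, New York, 1978.

\bibitem{IM} A.R. Its, V.B. Matveev, Schr\"odinger operators with the finite-band spectrum and the N-soliton solutions of the Korteweg--de Vries equation, Theor. Math. Phys., 23 (1975) 343-355.

\bibitem{Krichever} I.M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, Russ. Math. Surv., 32 (1977) 185-213.

\bibitem{KWZ} I. Krichever, P. Wiegmann, A. Zabrodin, Elliptic solutions to difference non-linear equations and related many-body problems, Commun. Math. Phys., 193 (1998) 373-396.

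\bibitem{KV} V. Kuznetsov, P. Vanhaecke, B\"acklund transformations for finite-dimensional integrable systems: a geometric approach, J. Geom. Phys., 44 (2002) 1-40.

\bibitem{MO} V.A. Marchenko, I.V. Ostrovskii, Approximation of periodic by finite-zone potentials, Selecta Math. Soviet., 6 (1987) 101-136.

\bibitem{Massey} J.L. Massey, Shift-register synthesis and BCH decoding, IEEE Trans. Inform. Theory, 15 (1969) 122-127.

\bibitem{vMM} P. van Moerbeke, D. Mumford, The spectrum of difference operators and algebraic curves, Acta Math., 143 (1979) 93-154.

\bibitem{Mumford} D. Mumford, Tata Lectures on Theta I, II, Birkh\"auser, Boston, 1983, 1984.

\bibitem{NE} F.W. Nijhoff, V.Z. Enolskii, Integrable mappings of KdV type and hyperelliptic addition formulae, in: Symmetries and Integrability of Difference Equations, Cambridge University Press, Cambridge, 1999, pp64-78.

\bibitem{Novikov} S.P. Novikov, The periodic problem for the Korteweg--de Vries equation, Funct. Anal. Appl., 8 (1974) 236-246.

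\bibitem{PNC} V.G. Papageorgiou, F.W. Nijhoff, H.W. Capel, Integrable mappings and nonlinear integrable lattice equations, Phys. Lett. A, 147 (1990) 106-114.

\bibitem{QS} M. Quaschner, W. Steneker, Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233.

\bibitem{Shafer} R.E. Shafer, On quadratic approximation, SIAM J. Numer. Anal., 11 (1974) 447-460.

\bibitem{XCN} X.X. Xu, C.W. Cao, F.W. Nijhoff, Algebro-geometric integration of the Q1 lattice equation via nonlinear integrable symplectic maps, Nonlinearity, 34 (2021) 2897-2918.

\bibitem{XCZ} X.X. Xu, C.W. Cao, D.J. Zhang, Algebro-geometric solutions to the lattice potential modified Kadomtsev-Petviashvili equation, J. Phys. A: Math. Theor., 55 (2022) 375201.

\bibitem{XLZ} X.X. Xu, W. Liu, J.Y. Zhu, Explicit quasi-periodic solutions to the discrete derivative nonlinear Schr\"odinger equation, arXiv:2610.31347.

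\bibitem{XYLZ} X.X. Xu, D.C. Yi, X. Li, D.J. Zhang, Algebro-geometric integration to the discrete Chen-Lee-Liu system, arXiv:2503.00889.

\bibitem{Zhang} D.J. Zhang, The discrete Burgers equation, Partial Differ. Equ. Appl. Math., 5 (2022) 100362.

\end{thebibliography}
\end{document}
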